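\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\En}{{}^E\nabla}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lieg}{\mathfrak{g}}
\newcommand{\Lieh}{\mathfrak{h}}
\newcommand{\Liel}{\mathfrak{l}}
\newcommand{\Lien}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}_\Sigma}

\begin{document}

\title{Local Structure of Lie Algebroid Yang Mills\\ with Matter Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for gauge invariance of Lie
algebroid Yang-Mills theories with scalar matter. The Lie algebroid is
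arbitrary, and the curved field strengths of Kotov and Strobl are included.
For definite metrics we show that a redefinition of the gauge field locally
turns the matter sector into a possibly nonlinear Lie algebroid
representation. This holds on an open dense subset of the target, near
every invariant section, and everywhere if all scalars propagate. In
particular, every curved Yang-Mills-Higgs theory with definite metrics is
locally an ordinary one with an invariant 2-form coupling, also at singular
orbits.

Two examples mark the limits of this result. It can fail at singular points
when Lagrange multipliers are present, and it can fail for an indefinite
fiber metric.
\end{abstract}

\tableofcontents

\section{Introduction}

In Ref.~\cite{MS} Mayer and Strobl coupled scalar matter to the Lie
algebroid Yang-Mills (LAYM) theory of \cite{Strobl}. They started from an
action of the structural Lie algebroid on a bundle over its base and gave
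sufficient conditions on the metrics for gauge invariance. They also
rewrote the coupled system as a theory for one larger Lie algebroid, in
which some 1-form field strengths are squared and the others are set to
zero by Lagrange multipliers. Two questions were left open there: what
happens to the condition on the fiber metric where the rank of the anchor
jumps, and whether every gauge invariant functional of this mixed form
comes from a Lie algebroid action.

Later work has concentrated on the case without Lagrange multipliers. For
it, Mayer and Strobl had found only ordinary Yang-Mills-Higgs (YMH)
theories. Kotov and Strobl \cite{KS} evaded this conclusion by adding to
the 2-form field strength a term quadratic in the 1-form field strengths.
The auxiliary connection on the Lie algebroid may then be curved, and the
exact conditions for gauge invariance of these curved YMH theories are
known \cite{KS,KSint}. Fischer \cite{Fischer} observed that the curvature
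changes under redefinitions of the gauge field, and asked when it can be
removed. He showed that this is possible locally for Lie algebra bundles
and for tangent bundles, but not always globally; see \cite{FJKS} for
further developments. In the opposite direction, curved theories have
recently been built by gluing ordinary ones over an open cover of the
target \cite{Vacua}. We are not aware of an answer to the local question
for a general anchor, or of a treatment of curvature in the mixed theories.

In this paper we first determine when the mixed functional, including the
term of Kotov and Strobl, is gauge invariant. No regularity of the anchor
is assumed. This settles both questions of \cite{MS}. The invariance of the
fiber metric under the Bott connection is not sufficient at singular
points, and we give the exact replacement. The functional of \cite{MS} does
always come, locally, from a Lie algebroid action.

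Our main subject is the curved case. For definite metrics we construct a
field redefinition which removes the curvature near a given point of the
target. Without Lagrange multipliers this works at \emph{every} point,
which answers the local question of Fischer: the Lie algebroid is locally
that of a Lie algebra action, and the gauge transformations are the usual
ones. With Lagrange multipliers it works on an open dense set and near
every invariant section, however singular the anchor is there.

Finally, we show that the hypotheses cannot simply be dropped. We exhibit a
mixed theory with definite metrics, two gauge fields and three matter
fields, whose curvature cannot be removed near certain points. Thus there
are matter couplings which are not even locally equivalent to those given
by representations. In Appendix~B we construct a curved YMH theory with an
indefinite fiber metric whose curvature cannot be removed near any point.

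\section{Gauge invariance revisited}
\label{sec:inv}

Let $(\Sigma,h)$ be an oriented pseudo-Riemannian spacetime of dimension
$d\geq2$ with coordinates $u^\mu$. The target consists of a fiber bundle
$p\colon N\to M$, with vertical bundle $V\subset TN$, and a Lie algebroid
$(E\to N,[\cdot,\cdot],\rho)$.\footnote{This is the Lie algebroid
$\widetilde E\to\widetilde M$ of \cite{MS}. No Lie algebroid over $M$ is
given here. As in \cite{MS}, bundles over $\Sigma$ are trivial.} We use
bundle coordinates $X^I=(x^i,\phi^\sigma)$ and a frame $e_a$ with
$\rho(e_a)=\rho_a=\rho^I_a\partial_I$ and $[e_b,e_c]=C^a_{bc}e_a$. Put
\begin{equation}
 \brho=p_*\circ\rho\,,\qquad K_n=\ker\brho_n\subset E_n\quad(n\in N)\,.
\end{equation}
The components of $\brho$ are the $\rho^i_a$. The dimension of $K_n$ may
jump; a section of $K$ is a smooth section of $E$ with values in $K$.

We fix a connection $\nabla_Ie_b=\Gamma^a_{Ib}e_a$ on $E$ with curvature
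$R$, fiber metrics $g$ on $V$ and $\kappa$ on $E$, a function $W$ on $N$,
and a tensor $\zeta\in\Gamma(\Lambda^2V^*\otimes E)$ with values in $K$. We
assume throughout that $\kappa$ is non-degenerate also on each
$K_n$.\footnote{This is automatic if $\kappa$ is definite. If $M$ is a
point, then $K=E$, and both this assumption and the one on $\zeta$ are
empty.} Covariant tensors on $V$ are extended by zero on some horizontal
complement. The fields are a map $X\colon\Sigma\to N$, a 1-form
$A\in\Omega^1(\Sigma,X^*E)$, and $(d-1)$-forms $B_i$. With the field
strengths
\begin{equation}
\begin{split}
 F^I&=\rmd X^I-\rho^I_aA^a\,,\\
 G^a&=\rmd A^a+\tfrac12C^a_{bc}A^b\wedge A^c+\Gamma^a_{Ib}F^I\wedge A^b
      +\tfrac12\zeta^a_{IJ}F^I\wedge F^J\,,
\end{split}
\end{equation}
the functional is
\begin{equation}\label{action}
 \int_\Sigma B_i\wedge F^i-\tfrac12\,g_{IJ}F^I\wedge\star F^J
 -\tfrac12\,\kappa_{ab}G^a\wedge\star G^b-W\,\vol\,.
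\end{equation}
For $N=M$ and $W=0$ this is the pure theory of \cite{Strobl}, for $\zeta=0$
the mixed functional of \cite{MS}, and for $M$ a point the curved YMH
theory of \cite{KS}. The gauge transformations are those of \cite{BKS,MS},
\begin{equation}\label{gauge}
 \delta X^I=\rho^I_a\epsilon^a\,,\qquad
 \delta A^a=\rmd\epsilon^a+C^a_{bc}A^b\epsilon^c+\Gamma^a_{Ic}F^I\epsilon^c\,.
\end{equation}
A local function is a smooth function of $u$ and of finitely many
derivatives of the fields and parameters. We call \eqref{action} gauge
invariant if there is some local $\delta B_i$, linear in $\epsilon$ and its
derivatives, for which the Lagrangian changes by a total derivative.

The connection $\nabla$ induces $E$-connections on $E$ and on $TN$,
\begin{equation}\label{Econn}
 \En_\psi\chi=[\psi,\chi]+\nabla_{\rho\chi}\psi\,,\qquad
 \En_\psi v=[\rho\psi,v]+\rho\nabla_v\psi\,.
\end{equation}
They satisfy $\rho\circ\En_\psi=\En_\psi\circ\rho$. We write
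$\En_{e_c}e_b=\tG^a_{cb}e_a$ and
$\En_{e_c}\partial_J=\tG^I_{cJ}\partial_I$. We also need the
tensors\footnote{The vanishing of $S$ in all directions is the Cartan
condition of Blaom \cite{Blaom}, cf.~\cite{KSgeom}.}
\begin{align}
 S_v(\psi,\chi)&=\nabla_v[\psi,\chi]-[\nabla_v\psi,\chi]-[\psi,\nabla_v\chi]
   -\nabla_{\En_\chi v}\psi+\nabla_{\En_\psi v}\chi\,,\label{S}\\
 \Omega_\psi(v,w)&=R(v,w)\psi+(\En_\psi\zeta)(v,w)\,.
\end{align}
As recalled in Appendix~A, one has
\begin{align}
 \delta F^I&=-\epsilon^c\,\tG^I_{cJ}F^J\,,\label{dF}\\
 \delta G^a&=-\epsilon^c\,\tG^a_{cb}G^b+\Delta^a\,,\label{dG}\\
 \Delta^a&\equiv\epsilon^c\big(S^a_{Ibc}F^I\wedge A^b
      +\tfrac12\Omega^a_{cIJ}F^I\wedge F^J\big)\,,\nonumber\\
 \rmd F^I+\rho^I_aG^a&=\tG^I_{bJ}F^J\wedge A^b
      +\tfrac12\rho^I_a\zeta^a_{JL}F^J\wedge F^L\,.\label{Bianchi}
\end{align}

We can now state the result of this section. \emph{The functional
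\eqref{action} is gauge invariant if and only if there is a smooth tensor
$\beta\in\Gamma(E^*\otimes p^*T^*M\otimes E^*)$ such that, for all
$\psi,\chi\in\Gamma(E)$ and all vertical vector fields $v,w$,}
\begin{gather}
 \En_\psi v\in\Gamma(V)\,,\tag{C1}\label{C1}\\
 (\En_\psi g)(v,w)=0\,,\qquad\rho(\psi)W=0\,,\tag{C2}\label{C2}\\
 S_v(\psi,\chi)=0\,,\tag{C3}\label{C3}\\
 R(v,w)\psi+(\En_\psi\zeta)(v,w)=0\,,\tag{C4}\label{C4}\\
 (\En_\psi\kappa)(\chi,\chi)=2\beta_\psi(\brho\chi,\chi)\,.\tag{C5}\label{C5}
\end{gather}

To prove this, let $\cI$ be the ideal of local functions generated by the
components of the $F^i$ and all their total derivatives, and let $\approx$
denote equality modulo $\cI$. By \eqref{dF} and \eqref{dG}, the variation
of the Lagrangian is $\delta B_i\wedge F^i+\epsilon^cY_c$, where
\begin{equation}\label{Y}
\begin{split}
 \epsilon^cY_c={}&B_i\wedge\delta F^i
   -\tfrac12(\En_\epsilon g)_{IJ}F^I\wedge\star F^J-\rho(\epsilon)W\,\vol\\
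  &-\tfrac12(\En_\epsilon\kappa)_{ab}G^a\wedge\star G^b
   -\kappa_{ab}G^a\wedge\star\Delta^b\,.
\end{split}
\end{equation}
Gauge invariance is equivalent to $Y_c\approx0$. Indeed, if $Y_c\approx0$,
partial integration produces a suitable $\delta B_i$. Conversely, if the
variation is a total derivative, its variational derivative with respect to
$\epsilon^c$ vanishes, and this expresses $Y_c$ as an element of $\cI$.

If \eqref{C1} holds, that is $\tG^i_{c\sigma}=0$, then \eqref{dF} and
\eqref{Bianchi} give
\begin{equation}\label{weak}
 \delta F^i\approx0\,,\qquad\rho^i_aG^a\approx0\,,\qquad
 \rho^i_a\Delta^a\approx0\,.
\end{equation}
The third relation follows by varying the second: $\delta$ preserves $\cI$
by the first one, and $\rho$ intertwines the two $E$-connections. It is now
clear from \eqref{Y} that \eqref{C1}--\eqref{C5} are sufficient.

Assume conversely that $Y_c\approx0$. Then $Y_c$ vanishes on all
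configurations with $F^i=0$. Take $A=0$, $x$ constant, and $\phi$ and $B$
arbitrary. The term linear in $B$ gives
$\tG^i_{c\sigma}\rmd\phi^\sigma=0$, which is \eqref{C1}. This condition and
the intertwining property of $\rho$ read
\begin{equation}\label{parallel}
 \partial_\sigma\rho^i_a=\rho^i_b\Gamma^b_{\sigma a}\,,\qquad
 \rho_c(\rho^i_a)=\rho^i_b\tG^b_{ca}-\tG^i_{cj}\rho^j_a\,.
\end{equation}
So parallel transport along vertical curves does not change $\brho\psi$; in
particular it preserves $K$. Moreover, along an integral curve of
$v+\rho\psi$, with $v$ vertical, the matrix $r=(\rho^i_a)$ obeys an
equation of the form $\dot r=Pr+rQ$. Hence its rank is constant along such
a curve.

This provides enough solutions of $F^i=0$, even through singular points.
Let $v,w\in V_n$, $\psi\in E_n$ and $k\in K_n$ be given. Extend $v$ and
$\psi$ to sections, let $\gamma$ be the integral curve of $v+\rho\psi$
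through $n$, and put $X(u)=\gamma(u^1)+u^2w$ in bundle coordinates. By the
previous paragraph, $X^*K$ is a smooth bundle. Let $\Psi(u)$ be the parallel
transport of $\psi(\gamma(u^1))$ along the $u^2$-lines, let $k'$ be a
section of $X^*K$, and put $A=(\Psi+u^2k')\,\rmd u^1$. Then $F^i=0$
identically, and at $u=0$
\begin{equation}
 F=v\,\rmd u^1+w\,\rmd u^2\,,\qquad A=\psi\,\rmd u^1\,,\qquad
 G=G_{12}\,\rmd u^1\wedge\rmd u^2\,.
\end{equation}
Here $G_{12}$ lies in $K_n$ by \eqref{weak}, and it depends on $k'$ only
through a summand $-k'(0)$. So we can arrange $G_{12}=k$. In coordinates
which are orthonormal at $u=0$, the vanishing of \eqref{Y} becomes
\begin{equation}
\begin{split}
 0={}&\pm(\En_\epsilon g)(v,v)\pm(\En_\epsilon g)(w,w)+2\rho(\epsilon)W\\
   &\pm\big[(\En_\epsilon\kappa)(k,k)+2\kappa(k,\Delta_{12})\big]\,,
\end{split}
\end{equation}
with signs fixed by $h$ and with
$\Delta_{12}=\Omega_\epsilon(v,w)-S_w(\psi,\epsilon)$. Setting $k=0$ gives
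\eqref{C2}. The term linear in $k$ shows that $\Delta_{12}$ is orthogonal
to $K_n$. It also lies in $K_n$, by \eqref{weak}, so it vanishes. Taking
$v=0$ gives \eqref{C3}, and then \eqref{C4} follows.

What remains of $Y_c\approx0$ is
$(\En_{e_c}\kappa)_{ab}G^a\wedge\star G^b\approx0$. Insert into this
identity of local functions the configurations $X\equiv n$,
$A=u^1\chi\,\rmd u^2$, $B=0$, parametrized by $\chi\in E_n$, and evaluate
at $u=0$. Since $F^i=-u^1\rho^i_a\chi^a\rmd u^2$, every generator of $\cI$
becomes zero or $-\rho^i_a\chi^a$, while $G$ becomes
$\chi\,\rmd u^1\wedge\rmd u^2$. Thus
\begin{equation}
 (\En_{e_c}\kappa)(\chi,\chi)=f_{ci}(n,\chi)\,\rho^i_a\chi^a
\end{equation}
with smooth functions $f_{ci}$. The quadratic Taylor coefficient at
$\chi=0$ gives \eqref{C5} locally, and a partition of unity gives a global
$\beta$. This completes the proof.

Condition \eqref{C5} has a simple meaning. Define
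$\Theta\in\Gamma(p^*T^*M\otimes\mathrm{End}\,E)$ by
$\kappa(\Theta_y\psi,\chi)=\beta_\psi(y,\chi)$. Replacing $\nabla$ by
$\nabla+\Theta$ subtracts the right-hand side of \eqref{C5} from its
left-hand side. So \eqref{C5} says that $\En\kappa=0$ for \emph{some}
connection which agrees with $\nabla$ along $V$. If $\brho$ has constant
rank, it is equivalent to the vanishing of $\En\kappa$ on $K$. For $N=M$
this is the invariance under the Bott connection found in \cite{MS}, which
is therefore also necessary.

At singular points, invariance under the Bott connection along every orbit
is not sufficient. Take $N=M=\R$ and the Lie algebroid of rank three with
\begin{equation}
 \rho_1=x^2\partial_x\,,\quad\rho_2=\rho_3=0\,,\quad
 [e_1,e_2]=xe_3\,,\quad[e_1,e_3]=-xe_2\,,
\end{equation}
and $[e_2,e_3]=0$. Let $\nabla e_a=0$; for $N=M$ the validity of \eqref{C5}
does not depend on this choice. For $\kappa_{ab}=\delta_{ab}$ the three
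forms $(\En_{e_c}\kappa)(\chi,\chi)$ are $0$, $2x\chi^1\chi^3$ and
$-2x\chi^1\chi^2$. They vanish on $\ker\rho$ at every point, including
$x=0$. But for any $\kappa$ the second form is $2x\chi^1\kappa(e_3,\chi)$,
and this is divisible by $x^2\chi^1$ only if $\kappa(e_3,\cdot)=0$ at
$x=0$. So this Lie algebroid admits no gauge invariant functional
\eqref{action} at all.

\section{Flat theories and field redefinitions}
\label{sec:redef}

From now on \eqref{action} is gauge invariant. We call the theory
\emph{flat} if $R(v,w)=0$ for all vertical $v,w$.

Flat theories are those in which the matter fields come from a
representation. Indeed, restrict to a product neighborhood in $N$ whose
fibers are balls. The sections of $E$ which are parallel along $V$ are then
the sections of a vector bundle $E_0$ over the base, and $E=p^*E_0$. By
\eqref{C1} their anchors are projectable. By \eqref{C1} and \eqref{C3}
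their brackets are again parallel. So $E_0$ is a Lie algebroid and the
projection $E\to E_0$ is a morphism, which is the definition of an
$E_0$-action used in \cite{MS}.\footnote{The pair $(V,\nabla)$ is an
infinitesimal ideal system in the sense of \cite{JO}, and $E_0$ is its
quotient.} In a parallel frame $\Gamma^a_{\sigma b}=0$, so that
\eqref{gauge} are, modulo $\cI$, the transformations of \cite{MS} for $E_0$
and this action. Condition \eqref{C2} is the one found there for $g$ and
$W$. The only additional freedom is a dependence of $\kappa$ on $\phi$ and
an invariant tensor $\zeta$.

For $\zeta=0$, flatness is forced by \eqref{C4}. This answers the closing
question of \cite{MS}: \emph{if \eqref{action} is gauge invariant and
$\zeta=0$, then $E$ is locally the action Lie algebroid of a Lie algebroid
over $M$. The same holds globally if the fibers of $p$ are connected and
simply connected.} Some global hypothesis is needed, as the flat M\"obius
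line bundle over $N=S^1$, with zero anchor and $M$ a point, shows.

For $\zeta\neq0$ we have to take field redefinitions into account. They are
easiest to handle on the bundle $\hE=s(V)\oplus E$, where $s(V)$ is a copy
of $V$.\footnote{For $M$ a point, the redefinitions below are those of
\cite{Fischer} in another parametrization. Brackets of the type
\eqref{bracket} are used in \cite{FischerExt} to construct Lie algebroids,
under an additional ``strictness'' condition on $\zeta$. We do not impose
it, so the Jacobi identity may fail.} Give it the anchor
$\hrho(sv+\psi)=v+\rho\psi$. The kernel of $\hrho$ consists of the elements
$j\chi=\chi-s\rho\chi$ with $\chi\in K$. Define a skew bracket by
\begin{equation}\label{bracket}
\begin{split}
 \lb\psi,\chi\rb&=[\psi,\chi]\,,\\
 \lb sv,\psi\rb&=\nabla_v\psi-s\,\En_\psi v\,,\\
 \lb sv,sw\rb&=s[v,w]+j\zeta(v,w)\,.
\end{split}
\end{equation}
This makes sense by \eqref{C1}. It satisfies the Leibniz rule, and $\hrho$
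preserves brackets. For sections $\chi$ of $K$ one finds
\begin{equation}\label{jeq}
 \lb\psi,j\chi\rb=j\,\En_\psi\chi\,.
\end{equation}
The Jacobiator $\mathcal J(a,b,c)=\lb a,\lb b,c\rb\rb+cycl(abc)$ is a tensor
with values in $\ker\hrho$, so it is determined by its $E$-component.
Inserting \eqref{bracket} gives
\begin{equation}\label{Jac}
 \mathcal J(sv,\psi,\chi)=jS_v(\psi,\chi)\,,\qquad
 \mathcal J(sv,sw,\psi)=j\Omega_\psi(v,w)\,.
\end{equation}
Thus \eqref{C3} and \eqref{C4} say that $\mathcal J$ vanishes whenever one
argument lies in $E$. The first part of \eqref{C2} says that $g$, as a
metric on $\hE/E$, is invariant under $\lb\psi,\cdot\rb$.

Neither statement refers to $s$. Call a bundle map $s'\colon V\to\hE$ a
\emph{splitting} if $\hrho\circ s'=\id$ and its image is complementary to
$E$. The splittings are the maps
\begin{equation}\label{split}
 s'=s+j\circ\lambda\,,
\end{equation}
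where $\lambda\in\Gamma(V^*\otimes E)$ has values in $K$ and
$1-\rho\lambda$ is invertible on $V$. Then $1-\lambda\rho$ is invertible on
$E$, and it preserves $K$. Define $\nabla'_v\psi$ and $\zeta'(v,w)$ as the
$E$-components of $\lb s'v,\psi\rb$ and $\lb s'v,s'w\rb$ in the
decomposition $s'(V)\oplus E$. Since $\hrho$ preserves brackets, the other
components are fixed, and \eqref{C1} and \eqref{bracket} hold for the
primed data. We extend $\nabla'$ arbitrarily to horizontal directions. From
\eqref{jeq} and $j'=j\circ(1-\lambda\rho)$ one obtains
\begin{equation}\label{newnabla}
 \nabla'_v\psi=\nabla_v\psi-(1-\lambda\rho)^{-1}(\En_\psi\lambda)(v)\,.
\end{equation}

A change of splitting is a field redefinition. Combine $A$ and the vertical
part of $F$ into the $\hE$-valued 1-form $a=sF+A$, and decompose it again
as $a=s'F'+A'$. This amounts to the invertible substitution
\begin{equation}\label{redef}
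 A=A'+\lambda(F')\,,\qquad F'=\rmd X-\rho A'\,,
\end{equation}
under which $F=(1-\rho\lambda)F'$ and $F^i=F'^i$. In a frame of $\hE$ with
structure functions $\widehat C$, consider
\begin{equation}
 \mathcal G=\rmd a+\tfrac12\widehat C(a,a)\,,\qquad
 \delta a\approx\rmd\epsilon+\widehat C(a,\epsilon)\,.
\end{equation}
By the Leibniz rule and $\hrho(a)\approx\rmd X$, both formulas are
independent of the frame modulo $\cI$. Also $\hrho(\mathcal G)\approx0$,
because $\hrho$ preserves brackets. In the frame $(s\partial_\sigma,e_a)$
the second formula reproduces \eqref{gauge} and \eqref{dF}, and the
$E$-component of $\mathcal G$ is $G$, modulo $\cI$. The frame
$(s'\partial_\sigma,e_a)$ gives the same statements with primes. Comparing,
we get $G\approx(1-\lambda\rho)G'$. Hence, with
\begin{equation}
 g'=(1-\rho\lambda)^*g\,,\qquad\kappa'=(1-\lambda\rho)^*\kappa\,,
\end{equation}
the primed and unprimed Lagrangians and gauge transformations agree modulo
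$\cI$. After partial integration, the difference of the Lagrangians is
absorbed by a shift of $B_i$. We call two theories related in this way
\emph{equivalent}. The primed theory again satisfies
\eqref{C1}--\eqref{C5}.

\section{Local normal form of the matter coupling}
\label{sec:main}

The main result of this paper is the following.

\begin{quote}\itshape
Let \eqref{action} be gauge invariant, with $g$ and $\kappa$ positive
definite. Then the theory is equivalent to a flat one on a neighborhood of
$n\in N$ in each of the following cases:
\begin{itemize}
\item[(a)] $\brho$ is surjective at $n$. This holds for all $n$ if $M$ is a
point.
\item[(b)] $n$ lies on a local section of $p$ to which all the vector
fields $\rho\psi$ are tangent.
\item[(c)] $\rho$ and $\brho$ have constant rank near $n$. Such points form
an open dense subset of $N$.
\item[(d)] $\mathcal J=0$ near $n$. This holds for all $n$ if the fibers of
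$p$ have dimension at most two.
\end{itemize}
One can achieve $\zeta=0$ near $n$ if and only if (d) holds.
\end{quote}

We will twice use a fact familiar from the splitting theorem for Lie
algebroids \cite{Fernandes}. Suppose that a Lie algebroid has sections
$k^0_1,\dots,k^0_r$ whose anchors are coordinate vector fields
$\partial_1,\dots,\partial_r$ of a chart centered at $n$. Then near $n$
there are \emph{commuting} sections $k_\alpha$ with the same anchors and
the same values at $n$. Indeed, suppose that $k_1,\dots,k_{l-1}$ have been
found. The operators $[k_\alpha,\cdot]$, $\alpha<l$, commute, so they
define a flat connection along the first $l-1$ coordinate directions. Let
$k_l$ be the parallel section which equals $k^0_l$ where these coordinates
vanish. Its anchor commutes with $\partial_1,\dots,\partial_{l-1}$ and is
therefore $\partial_l$.

This disposes of (d). In that case $\hE$ is a Lie algebroid, and we replace
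the sections $s\partial_\sigma$ by commuting ones $s'\partial_\sigma$. This
is a splitting near $n$ with $\zeta'=0$, and it is flat by \eqref{C4}.
Conversely, if $\zeta'=0$, then $s'$ preserves brackets, so that
$\mathcal J=0$. By \eqref{Jac}, $\mathcal J$ is a 3-form on $\hE/E\cong V$,
so it vanishes if $V$ has rank at most two.

In the cases (a), (b) and (c) we first find a submanifold $Z\ni n$ with
three properties: all $\rho\psi$ are tangent to $Z$; the map $p|_Z$ is a
submersion; and on $V_Z=V\cap TZ$ there is a bundle map
\begin{equation}\label{theta}
 \theta\colon V_Z\to E|_Z\,,\qquad\rho\circ\theta=\id\,,\qquad\En\theta=0\,.
\end{equation}
The last equation makes sense because $\En$ preserves both $V$ and $TZ$.

In case (b), $Z$ is the given section and $V_Z=0$. In case (a), $Z$ is a
small piece of the orbit of $E$ through $n$, and $V_Z=\rho(K)$. In case
(c), choose a small submanifold $T\ni n$ such that $p_*$ maps $T_nT$
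isomorphically onto a complement of $\brho(E_n)$. Let $Z$ be the union of
the plaques of the regular foliation $\rho(E)$ through $T$. Near $n$ the
map $p|_Z$ is a submersion with fibers of dimension
$\mathrm{rk}\,\rho-\mathrm{rk}\,\brho$, so again $V_Z=\rho(K)$. In (a) and
(c), $\ker\rho\subset K$ are vector bundles along $Z$, both preserved by
$\En$. By \eqref{C5}, $\En$ preserves $\kappa|_K$, and hence the orthogonal
complement of $\ker\rho$ in $K$. The inverse of $\rho$ on this complement
is the required $\theta$.

The rest of the proof consists of two changes of splitting. The first makes
$\nabla$ flat along the fibers of $Z$. The second removes the curvature in
the directions normal to $Z$.

Choose coordinates $(x^i,\phi^\alpha,y^m)$ centered at $n$, with $x^i$
coming from $M$ and $Z=\{y=0\}$. In the Lie algebroid $E|_Z$, replace the
sections $\theta\partial_\alpha$ by commuting sections $k_\alpha$ as above.
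By \eqref{C3} and Eq.~\eqref{ER} of Appendix~A, $\En$ is flat on $V_Z$. So
the operators $\En_{k_\alpha}$ commute, and $V_Z$ has a frame $v_\alpha$
with $\En_{k_\beta}v_\alpha=0$ and $v_\alpha(n)=\partial_\alpha$. Write
$\En_\psi v_\alpha=\omega^\beta_\alpha(\psi)v_\beta$. Then
\begin{equation}\label{omega}
 \omega^\beta_\alpha(k_\gamma)=0\,,\qquad
 \partial_\gamma\big(\omega^\beta_\alpha(\psi)\big)
   =\omega^\beta_\alpha([k_\gamma,\psi])\,,
\end{equation}
where the second equation is the flatness of $\En$ for the pair
$k_\gamma,\psi$. Along $Z$ we now put
\begin{equation}
 s'\partial_\alpha=k_\alpha-j\theta v_\alpha\,,\qquad
 s'\partial_m=s\partial_m\,.
\end{equation}
This has the form \eqref{split}, with
$\lambda\partial_\alpha=k_\alpha-\theta v_\alpha\in K$ and
$\lambda\partial_m=0$. We extend these sections off $Z$ by parallel
transport along the rays $t\mapsto(x,\phi,ty)$, which preserves $K$. Since
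$\lambda(n)=0$, we obtain a splitting near $n$. By \eqref{jeq} and
\eqref{theta}, along $Z$,
\begin{equation}
 \lb s'\partial_\alpha,\psi\rb
 =[k_\alpha,\psi]+\omega^\beta_\alpha(\psi)\,j\theta v_\beta
 =[k_\alpha,\psi]+\omega^\beta_\alpha(\psi)\,(k_\beta-s'\partial_\beta)\,.
\end{equation}
Thus
\begin{equation}\label{nablaZ}
 \nabla'_\alpha\psi=[k_\alpha,\psi]+P_\alpha\psi\,,\qquad
 P_\alpha\psi\equiv\omega^\beta_\alpha(\psi)\,k_\beta\,.
\end{equation}
The first equation in \eqref{omega} gives $P_\alpha P_\beta=0$, and the
second shows that $P_\alpha$ commutes with $[k_\gamma,\cdot]$. So the
operators \eqref{nablaZ} commute. Dropping the primes, we may assume from
now on that $\nabla$ is flat along $V_Z$.

For the second step we need an invariant Euler vector
field.\footnote{Euler vector fields are used to obtain normal forms in
\cite{BLM}, and exponential maps to linearize Lie groupoids in \cite{dHF}.
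The invariance of the distance shown here is a fiberwise analog of the
result of \cite{KSgeom} that $\En g=0$ makes the orbit foliation
Riemannian.} The fibers of $p$ are Riemannian manifolds, and $Z$ meets them
in a smooth family of submanifolds. We choose the $y^m$ anew, as Fermi
coordinates given by the normal exponential maps of this family, on a
domain which is preserved by $m_t(x,\phi,y)=(x,\phi,ty)$ for $0\leq t\leq1$.
Put $\eta=y^m\partial_m$ and $f=\frac12|y|^2$. The Gauss lemma for tubes
\cite{Gray} states that
\begin{equation}
 g(\eta,v)=v(f)\quad\mbox{for vertical $v$}\,,\qquad
 \mbox{so that}\quad g(\eta,\eta)=2f\,.
\end{equation}
Define $\nu\in\Gamma(E^*)$ by $\nu(\psi)=\rho(\psi)f$. By \eqref{C1},
\eqref{C2} and \eqref{Econn},
\begin{equation}\label{nu}
 g(\En_\psi\eta,v)=\rho(\psi)\big(v(f)\big)-(\En_\psi v)(f)
 =(\nabla_v\nu)(\psi)\,.
\end{equation}
For $v=\eta$ the left-hand side is
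$\frac12\rho(\psi)g(\eta,\eta)=\nu(\psi)$. Hence $\nabla_\eta\nu=\nu$. In a
frame which is parallel along the rays, the components $\nu_a$ are
therefore homogeneous of degree one in $y$. On the other hand,
$\nu_a=\sum_my^m\rho^m_a$ vanishes to second order at $y=0$, because
$\rho_a$ is tangent to $Z$. So $\nu=0$, and \eqref{nu} gives
\begin{equation}\label{eta}
 \En\eta=0\,.
\end{equation}

Next we look for a splitting with $s'\eta=s\eta$ and
$\zeta'(\eta,\cdot)=0$. For any $s'$ of the form \eqref{split},
Eq.~\eqref{bracket} gives
\begin{equation}\label{radial}
 \lb s\eta,s'w\rb-s'[\eta,w]
 =j\big(\zeta(\eta,w)+D_\eta(\lambda w)-\lambda[\eta,w]\big)\,,
\end{equation}
where $D_v\chi=\nabla_v\chi-\zeta(v,\rho\chi)$ is another connection along
$V$. The point is that the right-hand side is affine in $\lambda$, although
$\zeta'$ is not. Choose a frame $e_a$ which is $D$-parallel along the rays,
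and regard $\lambda^a$ and $\zeta^a$ as forms on the fibers of $p$. Then
\eqref{radial} vanishes if $\cL_\eta\lambda^a=-\iota_\eta\zeta^a$. Since
$\cL_\eta\circ m_t^*=t\,\partial_tm_t^*$, this is solved by
\begin{equation}\label{lambda}
 \lambda^a=-\int_0^1m_t^*(\iota_\eta\zeta^a)\,\frac{\rmd t}{t}\,.
\end{equation}
The integrand is smooth, because $\iota_\eta\zeta^a$ vanishes at the points
of $Z$. For the same reason $\lambda$ vanishes there, so $1-\rho\lambda$ is
invertible near $n$. Also $\lambda(\eta)=0$. Finally, as $\zeta$ has values
in $K$, the first equation of \eqref{parallel} holds for $D$ as well. So
the $\rho^i_a$ are independent of $y$ in our frame, and
$\rho^i_a\zeta^a=0$ implies $\rho^i_a\lambda^a=0$. Thus \eqref{lambda}
defines a splitting with
\begin{equation}\label{done}
 \zeta'(\eta,\cdot)=0\,,\qquad\En'\eta=0\,.
\end{equation}
The second equation holds because $\lb\psi,s'\eta\rb=\lb\psi,s\eta\rb$ lies
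in $E$ by \eqref{eta}.

This splitting is flat. Indeed, \eqref{done} and \eqref{C4} give
$R'(\eta,w)=0$ for all vertical $w$. Since $\lambda$ vanishes on $Z$ and
$\rho\psi$ is tangent to $Z$, also $\En_\psi\lambda$ vanishes on $Z$. By
\eqref{newnabla}, $\nabla'$ is therefore still flat along $V_Z$. Choose a
frame on $Z$ which is parallel along $V_Z$, and extend it by
$\nabla'$-parallel transport along the rays. The connection form $\Gamma'$
on the fibers of $p$ then satisfies
\begin{equation}
 m_0^*\Gamma'=0\,,\qquad\iota_\eta\Gamma'=0\,,\qquad
 \cL_\eta\Gamma'=\iota_\eta R'=0\,.
\end{equation}
So $m_t^*\Gamma'$ is independent of $t$, and $\Gamma'=m_0^*\Gamma'=0$. This
completes the proof.

If $M$ is a point, the Lie algebroid $E_0$ of Section~\ref{sec:redef} is a
Lie algebra $\Lieg$, and the proof identifies it. By restriction to the
orbit $Z$, it consists of the sections annihilated by \eqref{nablaZ}. These
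include the $k_\alpha$, which span an abelian ideal, since
$[\psi,k_\alpha]=\omega^\beta_\alpha(\psi)k_\beta$ for $\psi\in\Lieg$. The
elements whose anchor vanishes at $n$ form a complementary subalgebra. It
is the isotropy Lie algebra $\Lieh=\ker\rho_n$, on which $\kappa$ is
ad-invariant. We conclude:

\begin{quote}\itshape
Near every point $n$ of its target, a curved YMH theory with positive
definite metrics is equivalent to a theory with the ordinary gauge
transformations of a Lie algebra $\Lieg=\Lieh\ltimes\R^r$, and with
$\Lieg$-invariant tensors $g$, $\kappa$, $\zeta$ and $W$. Here $\Lieh$ is
the isotropy Lie algebra at $n$, which is compact, and $r$ is the dimension
of the orbit of $n$. In particular, $E$ is locally an action Lie algebroid.
\end{quote}

\section{A matter coupling that cannot be flattened}
\label{sec:example}

When Lagrange multipliers are present, there can be points at which none of
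(a)--(d) applies. We now show that the conclusion can fail there.

Let $N=\R^3\times\R^3\ni(x,\phi)$ and $M=\R^3\ni x$. Let $E$ have the frame
$e_0,e_1$ with
\begin{equation}
 [e_0,e_1]=0\,,\qquad\rho_0=0\,,\qquad
 \rho_1=\xi\equiv x^\sigma\frac{\partial}{\partial\phi^\sigma}\,.
\end{equation}
We take $g$ and $\kappa$ Euclidean, $W=0$, and
\begin{equation}
\begin{aligned}
 \nabla e_0&=0\,,\quad\nabla e_1=\alpha\otimes e_0\,,&\qquad
 \alpha&=-\varepsilon_{\sigma\tau\upsilon}\,x^\sigma\phi^\tau
          \rmd\phi^\upsilon\,,\\
 \zeta&=\zeta^0\otimes e_0\,,&
 \zeta^0&=\varepsilon_{\sigma\tau\upsilon}\,\phi^\sigma
          \rmd\phi^\tau\wedge\rmd\phi^\upsilon\,.
\end{aligned}
\end{equation}
Since $\alpha(\xi)=0$, the sections $e_0$, $e_1$ and the vector fields
$\partial_\sigma$ are all annihilated by $\En$. This gives \eqref{C1},
\eqref{C2} and \eqref{C5}. Every term of $S_{\partial_\sigma}(e_0,e_1)$
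vanishes, which is \eqref{C3}. Condition \eqref{C4} reduces to
\begin{equation}\label{exC4}
 \rmd_V\alpha+\cL_\xi\zeta^0=0\,,
\end{equation}
an equation for forms on the fibers, with $\rmd_V$ the fiberwise
differential. It holds because the two terms equal $-2\det(x,v,w)$ and
$2\det(x,v,w)$ on vertical vectors $v,w$. So the theory is gauge invariant.
Explicitly,
\begin{equation}
\begin{split}
 F^i&=\rmd x^i\,,\qquad F^\sigma=\rmd\phi^\sigma-x^\sigma A^1\,,\qquad
 G^1=\rmd A^1\,,\\
 G^0&=\rmd A^0+\varepsilon_{\sigma\tau\upsilon}
   \big(\phi^\sigma\rmd\phi^\tau\wedge\rmd\phi^\upsilon
   -3\,x^\sigma\phi^\tau\rmd\phi^\upsilon\wedge A^1\big)\,,
\end{split}
\end{equation}
and for $\rmd x=0$ all of these are invariant under
\begin{equation}
 \delta\phi^\sigma=x^\sigma\epsilon^1\,,\qquad\delta A^1=\rmd\epsilon^1\,,
 \qquad\delta A^0=\rmd\epsilon^0+\epsilon^1\alpha\,.
\end{equation}
The field strength $G^0$ contains a gauged Wess-Zumino term \cite{HS} for
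the volume form of the fibers.

\emph{This theory is not equivalent to a flat one near any point with
$x=0$.} To see this, let $\lambda=\lambda^a\otimes e_a$ be arbitrary; here
$K=E$, so its values are unrestricted. As $\rho$ is linear in $x$,
Eq.~\eqref{newnabla} gives, along $V$,
\begin{equation}
 \nabla'e_0=0\,,\qquad
 \nabla'e_1=\alpha\otimes e_0-\cL_\xi\lambda^a\otimes e_a+O(|x|^2)\,.
\end{equation}
The connection form is of order $|x|$, so its square does not contribute to
the curvature at first order. By \eqref{exC4}, the $e_0$-component of
$R'e_1$ is
\begin{equation}
 -\cL_\xi\big(\zeta^0+\rmd_V\lambda^0|_{x=0}\big)+O(|x|^2)\,.
\end{equation}
Suppose that this vanishes for all small $x$. Since $\xi$ runs through all
directions of translation, the 2-form in parentheses then has constant
coefficients. In particular it is closed. This contradicts
$\rmd_V\zeta^0=6\,\rmd\phi^1\wedge\rmd\phi^2\wedge\rmd\phi^3$.

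For each fixed value of $x$ the example is a curved YMH theory, which can
be flattened locally by (a). What fails is the smooth dependence of the
redefinition on $x$. By (d), no example of this kind exists with fewer than
three matter fields.

\section{Concluding Discussion}

We close with two remarks, one on the theories without Lagrange multipliers
and one on the mixed ones.

For $M$ a point and definite metrics, the no-go statement of \cite{MS}
survives the extension of \cite{KS} in a local form. Structure functions
can always be made constant near a point of the target, and the gauge
transformations can be brought to their usual form at the same time. What
remains locally are invariant couplings, and $\zeta$ can be removed
precisely if $\mathcal J=0$. The curvature that cannot be removed, as in
the example on $S^7$ of \cite{Fischer}, is thus always a global phenomenon.
In particular, a description by ordinary theories on an open cover, as
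constructed in \cite{Vacua}, exists for every curved YMH theory with
definite metrics. Definiteness of $\kappa$ entered the proof only through
the map \eqref{theta}, and Appendix~B shows that it cannot be omitted.

For the mixed theories, representations account for all couplings with
$\zeta=0$ and, for definite metrics, for all couplings near generic points.
Section~\ref{sec:example} shows that they do not account for all the ways
in which such theories fit together over $M$. We have not classified the
obstructions at the points not covered by (a)--(d). In our example $E$
itself is still an action Lie algebroid, and the obstruction lies in the
gauge transformations. Whether gauge invariance with definite metrics
forces $E$ to be locally the action Lie algebroid of a Lie algebroid over
$M$, also at such points, remains open.

\appendix

\section{Some formulas on gauge variations}

The formulas in this appendix are essentially contained in \cite{MS,KS}. We
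derive them in our conventions. From \eqref{Econn} and \eqref{S},
\begin{equation}
 \tG^a_{cb}=C^a_{cb}+\rho^I_b\Gamma^a_{Ic}\,,\qquad
 \tG^I_{cJ}=-\rho^I_{c,J}+\rho^I_a\Gamma^a_{Jc}\,,
\end{equation}
\begin{equation}\label{Scomp}
\begin{split}
 S^a_{Ibc}={}&C^a_{bc,I}+\Gamma^a_{Id}C^d_{bc}-C^a_{dc}\Gamma^d_{Ib}
   -C^a_{bd}\Gamma^d_{Ic}\\
  &+\rho_c(\Gamma^a_{Ib})-\rho_b(\Gamma^a_{Ic})
   -\tG^J_{cI}\Gamma^a_{Jb}+\tG^J_{bI}\Gamma^a_{Jc}\,.
\end{split}
\end{equation}
We omit wedge signs and put $F_0^a=\rmd A^a+\frac12C^a_{bc}A^bA^c$ and
$\gamma^a_b=\Gamma^a_{Ib}F^I$. The identity
$[\rho_b,\rho_c]=C^a_{bc}\rho_a$ gives
\begin{equation}
 \rmd F^I=-\rho^I_{b,J}F^JA^b-\rho^I_aF^a_0\,,\qquad
 \delta F^I=\epsilon^c\big(\rho^I_{c,J}F^J-\rho^I_a\gamma^a_c\big)\,,
\end{equation}
which are \eqref{Bianchi} and \eqref{dF}. Next,
\begin{align}
 \delta F^a_0={}&\epsilon^c\big(C^a_{bc}F^b_0+C^a_{bc,I}F^IA^b
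   +\rmd\gamma^a_c+C^a_{db}\gamma^d_cA^b\big)+\rmd\epsilon^c\,\gamma^a_c\,,\\
 \rmd\gamma^a_c={}&\Gamma^a_{Ic,J}F^JF^I
   -\big(\rho_b(\Gamma^a_{Ic})+\Gamma^a_{Jc}\rho^J_{b,I}\big)F^IA^b
   -\Gamma^a_{Ic}\rho^I_bF^b_0\,,\\
 \delta(\gamma^a_bA^b)={}&\epsilon^c\big(\rho_c(\Gamma^a_{Ib})
   -\Gamma^a_{Jb}\tG^J_{cI}+\Gamma^a_{Id}C^d_{bc}\big)F^IA^b\nonumber\\
   &+\epsilon^c\gamma^a_b\gamma^b_c+\gamma^a_c\,\rmd\epsilon^c\,.
\end{align}
In the first line the terms quadratic in $A$ have cancelled by the Jacobi
identity. In the sum of the two variations the terms with $\rmd\epsilon$
cancel, those with $F_0$ give $-\epsilon^c\tG^a_{cb}F^b_0$, and those
quadratic in $F$ give the curvature. Comparing the rest with \eqref{Scomp},
we find for $F^a_{(2)}=F^a_0+\gamma^a_bA^b$ that
\begin{equation}
 \delta F^a_{(2)}=\epsilon^c\big(-\tG^a_{cb}F^b_{(2)}+S^a_{Ibc}F^IA^b
   +\tfrac12R_{IJ}{}^a_c\,F^IF^J\big)\,.
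\end{equation}
By \eqref{dF},
\begin{equation}
 \delta(\zeta^a_{IJ}F^IF^J)=\big((\En_\epsilon\zeta)^a_{IJ}
   -\epsilon^c\tG^a_{cb}\zeta^b_{IJ}\big)F^IF^J\,,
\end{equation}
and \eqref{dG} follows.

Finally, on $TN$ one has
\begin{equation}
 \En_\psi\En_\chi v=[\rho\psi,[\rho\chi,v]]+\rho[\psi,\nabla_v\chi]
   +\rho\nabla_{\En_\chi v}\psi\,.
\end{equation}
Antisymmetrizing in $\psi,\chi$ and subtracting $\En_{[\psi,\chi]}v$ gives
\begin{equation}\label{ER}
 [\En_\psi,\En_\chi]v-\En_{[\psi,\chi]}v=-\rho\,S_v(\psi,\chi)\,.
\end{equation}

\section{A curved theory with indefinite fiber metric}

Here we construct a gauge invariant theory with $M$ a point, $N=\R^4$
Euclidean, and $\kappa$ of split signature, which is not equivalent to a
flat one near any point. The mechanism is the classical third cohomology
obstruction to extending a Lie algebra by outer derivations
\cite{Hochschild}, whose global analog is used in \cite{Fischer}.

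Let $\Lien$ be the Lie algebra with basis $q_i,m_i$, $i=1,2,3$, in which
$[q_i,q_j]=\varepsilon_{ijk}m_k$ and the $m_k$ are central. Let $U$ be a
faithful finite-dimensional representation of $\Lien$. On
$\Liel_0=(\Lien\ltimes U)\oplus\R z$ we take the bracket of the semidirect
product, with $z$ central, and modify it by setting
\begin{equation}
 [q_i,m_j]=\delta_{ij}\,z\,.
\end{equation}
This is not a Lie bracket. Its Jacobiator is
$3\,q^1\wedge q^2\wedge q^3\otimes z$, where $q^i$ denotes the coefficient
of $q_i$. Extend the bracket to $\Liel=\Liel_0\oplus\Liel_0^*$ by
$[l,\alpha]=-\alpha\circ\mathrm{ad}_l$ and $[\alpha,\alpha']=0$. The
canonical pairing on $\Liel$ is invariant, so it turns the Jacobiator into
a 4-form. This form can be nonzero only on three elements of $\Liel_0$ and
one of $\Liel_0^*$. Hence it is a multiple of
$q^1\wedge q^2\wedge q^3\wedge z$, with $z$ regarded as a linear form on
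$\Liel_0^*$. Let $\Lieh\subset\Liel$ be the common kernel of these four
linear forms. Then $\Lieh$ contains $[\Liel,\Liel]$, and the Jacobiator
vanishes whenever one argument lies in $\Lieh$.

There is no Lie bracket $[\cdot,\cdot]'$ on $\Liel$ which agrees with
$[\cdot,\cdot]$ whenever one argument lies in $\Lieh$. Suppose there were
one. The Jacobi identities of the two brackets for $q_i$, $q_j$ and an
element of $\Lieh$ show that $c_{ij}=[q_i,q_j]'-[q_i,q_j]$ commutes with
$\Lieh$. Since it commutes with $U$, its component in $\Lien$ vanishes.
Since it commutes with $m_1$, its component $\alpha\in\Liel_0^*$ satisfies
$\alpha(z)=\alpha([q_1,m_1])=0$. So $c_{ij}\in\Lieh$, and $[q_k,c_{ij}]$
has no component along $z$. The primed Jacobiator of $q_1,q_2,q_3$
therefore still has the component $3z$, a contradiction.

Now let $N=\R^4$ and
\begin{equation}
 \hE=TN\oplus(N\times\Liel)\,,\qquad E=TN\oplus(N\times\Lieh)\,.
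\end{equation}
The anchor is the projection to $TN$. Constant sections of $N\times\Liel$
have the bracket of $\Liel$, and the $\partial_\sigma$ commute with them
and with each other. Choose a basis $t_\sigma$ of a complement of $\Lieh$
in $\Liel$, and put $s\partial_\sigma=\partial_\sigma+t_\sigma$. As in
Section~\ref{sec:redef}, this splitting defines $\nabla$ and $\zeta$ such
that \eqref{bracket} holds. Condition \eqref{C1} is empty, and \eqref{C3}
and \eqref{C4} follow from \eqref{Jac}. Since $[\Liel,\Liel]\subset\Lieh$,
we have $\En\partial_\sigma=0$, so the Euclidean metric $g$ and $W=0$
satisfy \eqref{C2}. Let $\kappa$ be the pullback of the canonical pairing
by $j\colon E\to\ker\hrho=N\times\Liel$. It satisfies \eqref{C5} by
\eqref{jeq}. So the theory is gauge invariant.

Suppose that it were flat near some point for another splitting. Then
$\nabla'$ would satisfy \eqref{C3} and \eqref{C4} also with $\zeta'$
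replaced by zero. By \eqref{Jac}, the corresponding bracket \eqref{bracket}
would make $\hE$ a Lie algebroid, with the same anchor and the same
brackets with sections of $E$. Its isotropy Lie algebra would be a Lie
bracket on $\Liel$ of the kind just excluded.

\end{document}
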